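\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\s}{\mathfrak s}
\newcommand{\tR}{\widetilde R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Severi varieties via \'etale covers]{Severi varieties on blow--ups of the symmetric square of an elliptic curve, via \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciliberto, Dedieu, Galati and Knutsen showed by degeneration that many Severi varieties on general blow--ups of the symmetric square of a general elliptic curve are nonempty, smooth and of the expected dimension. We give a short direct proof, in which the required curves of genus one are images of sections of an \'etale cover of the surface. The proof applies to every elliptic curve and removes two of the numerical hypotheses.
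\end{abstract}

\keywords{Severi varieties, nodal curves, \'etale covers, elliptic ruled surfaces}

\maketitle

\section{Introduction}

We work over the complex numbers. Given a smooth projective surface $S$ and a class $\xi\in\Num(S)$, put $p_a(\xi)=\frac12\,\xi\cdot(\xi+K_S)+1$. The \emph{Severi variety} $V^\xi_\delta(S)$ is the locally closed subset of the Hilbert scheme of $S$ whose points are the reduced irreducible curves of class $\xi$ with $\delta$ nodes and no other singularities. These curves have geometric genus $p_a(\xi)-\delta$.

The subject goes back to Severi's work on plane curves \cite[Anhang F]{Sev}. When $-\xi\cdot K_S>0$, his arguments give the smoothness and the dimension of $V^\xi_\delta(S)$, but one must still decide whether it is empty. Existence theorems are available, for instance, on blown--up planes \cite{GLS}, on $K3$ surfaces \cite{Chen} and on abelian surfaces \cite{KLM}. Ciliberto, Dedieu, Galati and Knutsen proved one on blow--ups of the symmetric square of an elliptic curve \cite{CDGK1}, and used it to construct nodal curves on Enriques surfaces \cite{CDGK2}. The purpose of this note is to give a simpler proof of the theorem of \cite{CDGK1}.

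Let $E$ be any elliptic curve and let $\tR$ be the blow--up of $R=\Sym^2(E)$ at $n\geq 0$ points. The group $\Num(\tR)$ is freely generated by the pull--backs $\s$ and $\f$ of a minimal section and of a fibre of the ruling of $R$, and by the exceptional curves $\e_1,\ldots,\e_n$ (see \S\ref{sec:prel}).

\begin{thm}\label{thm:main}
Let $\xi=\alpha\s+\beta\f-\sum_{i=1}^n\gamma_i\e_i$, where the integers $\alpha,\beta,\gamma_i$ satisfy
\begin{equation}\label{eq:cond}
\alpha\geq 1,\qquad 0\leq\gamma_i\leq\alpha\ \text{ for all } i,\qquad
d:=-\xi\cdot K_{\tR}=\alpha+2\beta-\sum_{i=1}^n\gamma_i\geq 4.
\end{equation}
If the blown--up points are general, then for all $0\leq\delta<p_a(\xi)$ the variety $V^\xi_\delta(\tR)$ is nonempty and smooth, of pure dimension $-\xi\cdot K_{\tR}+p_a(\xi)-\delta-1$.
\end{thm}

Here ``general'' refers to a dense Zariski open subset of $R^n$, which may depend on $\xi$. The statement of \cite[Thm.~1.1]{CDGK1} is the case in which, in addition, $E$ is general, $\beta\geq0$ and $\alpha+\beta\geq\sum\gamma_i$.\footnote{The inequalities $\gamma_i\geq 0$ are not listed in condition $(\star)$ of \cite[Def.~2.1]{CDGK1}, but they are assumed in the proof, cf.\ \cite[Prop.~4.2]{CDGK1}. They cannot be omitted: if $\gamma_i<0$, every curve of class $\xi$ contains $\e_i$.} Among classes with $d\geq4$, the hypotheses of Theorem \ref{thm:main} are also necessary (Remark \ref{rem:sharp}). The construction shows moreover that the irreducibility question \cite[Question~1.2]{CDGK1} has a negative answer for curves of genus one when $\alpha\geq 2$ (Remark \ref{rem:red}).

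The proof in \cite{CDGK1} lets $E$ acquire a node and resolves the resulting family of symmetric squares. It then constructs rational curves with tangency conditions on the normalized central fibre, and deforms a tacnode of high order into nodes. We keep $E$ fixed, and all our surfaces are smooth. The surface $R$ contains an elliptic bisection $T$. We pull $R$ back by an isogeny of degree $\alpha$, chosen so that $T$ stays connected. On the new ruled surface, one restriction sequence yields a section meeting the bisection in prescribed points. If the $i$-th blown--up point lies on $T$, we prescribe $\gamma_i$ of its $\alpha$ preimages, and the section then gives a curve of class $\xi$ on $\tR$. What remains is standard deformation theory.

The reduction to genus one and the idea of placing the points on $T$ are taken from \cite{CDGK1}. Our way of creating multiple points has a counterpart for rational plane curves in \cite[Lemma~4.3]{CDGK1}, and the map $C\mapsto C\cap T$ on families of genus one curves is studied in \cite[\S3.2]{CDGK2}, where their existence is deduced from \cite{CDGK1}. Chang, Chen and Zahariuc \cite[\S2]{CCZ} view genus one curves on the Atiyah ruled surface as sections after an isogeny, in order to determine their singularities. Lemma \ref{lemma:section} is a geometric form of the classical description of vector bundles on an elliptic curve as direct images under isogenies, cf.\ \cite{Oda}. Proposition \ref{prop:severi} and Lemma \ref{lemma:nodal} are well known, and we include their proofs for completeness.

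In \S\ref{sec:prel} we fix notation and reduce Theorem \ref{thm:main} to Proposition \ref{prop:genusone}, on curves of genus one. The main construction is in \S\ref{sec:cover}. In \S\ref{sec:nodal} we deal with singularities, and in \S\ref{sec:proof} we conclude the proof.

\section{The symmetric square and its elliptic bisection}\label{sec:prel}

Write $\oplus$ for the group law of $E$ and $x+y$ for the points of $R$. The map
\[
\pi:R\longrightarrow E,\qquad x+y\longmapsto x\oplus y,
\]
is a $\PP^1$--bundle. Let $\f$ be the class of a fibre and $\s$ the class of the section $\{x_0+x\mid x\in E\}$, for a fixed $x_0\in E$. These classes form a basis of $\Num(R)$, and
\[
\s^2=\s\cdot\f=1,\qquad \f^2=0,\qquad K_R\equiv-2\s+\f,
\]
where $\equiv$ is numerical equivalence (see, e.g., \cite{CaCi}).

Let $B\subset R^n$ be the open set of $n$--tuples of distinct points. For $y=(y_1,\ldots,y_n)\in B$, let $\tR_y$ be the blow--up of $R$ at these points, with exceptional curves $\e_i$. We use the basis $\s,\f,\e_1,\ldots,\e_n$ to identify the groups $\Num(\tR_y)$ with one another.

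The next result accounts for smoothness and dimension in Theorem \ref{thm:main}, and reduces nonemptiness to the case $\delta=p_a(\xi)-1$.

\begin{prop}\label{prop:severi}
Let $S$ be a smooth projective surface and $\xi\in\Num(S)$ a class with $-\xi\cdot K_S>0$. Suppose that $V^\xi_\delta(S)\neq\emptyset$. Then $V^\xi_\delta(S)$ is smooth of pure dimension $-\xi\cdot K_S+p_a(\xi)-\delta-1$, and $V^\xi_{\delta'}(S)\neq\emptyset$ for all $0\leq\delta'\leq\delta$.
\end{prop}

\begin{proof}
Take $[C]\in V^\xi_\delta(S)$. Let $Z$ be its set of nodes, $\N=\cO_C(C)$ its normal bundle, and $\nu:\widetilde C\to C$ its normalization, of genus $g=p_a(\xi)-\delta$. The kernel of $\N\to\N|_Z$ is the direct image of the line bundle $(\nu^*\N)(-\nu^{-1}(Z))$, which is nonspecial because its degree is
\[
\xi^2-2\delta=2g-2-\xi\cdot K_S>2g-2.
\]
Hence $H^1(\N)=0$ and the evaluation map $H^0(\N)\to H^0(\N|_Z)$ is onto. In particular the Hilbert scheme is smooth at $[C]$, with tangent space $H^0(\N)$ of dimension $-\xi\cdot K_S+p_a(\xi)-1$.

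By the Morse lemma with parameters, the universal curve has an analytic equation $uv=t_j$ near the $j$-th node, where $t_j$ is a function on the Hilbert scheme near $[C]$. Up to trivializing $\N|_Z$, the differential of $(t_1,\ldots,t_\delta)$ at $[C]$ is the evaluation map. So the $t_j$ are part of a system of local coordinates. A curve close to $C$ is reduced and irreducible, and its singularities consist of one node for each $t_j$ that vanishes. Both assertions follow.
\end{proof}

Fix a point $\eta\in E$ of order two. The morphism
\[
E/\langle\eta\rangle\longrightarrow R,\qquad x\longmapsto x+(x\oplus\eta),
\]
is injective, and its composition with $\pi$ is \'etale of degree two. Its image $T$ is therefore a smooth irreducible curve of genus one, and $T\to E$ is an \'etale double cover. Writing $T\equiv2\s+b\f$, adjunction gives $0=T\cdot(T+K_R)=2(b+1)$. Thus $b=-1$ and
\begin{equation}\label{eq:T}
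T\cdot\s=1,\qquad T\cdot\f=2.
\end{equation}

\begin{prop}\label{prop:genusone}
Let $\xi$ satisfy \eqref{eq:cond}. There is a Zariski open set $U\subset B$, containing every $n$--tuple of points of $T$ that lie in distinct fibres of $\pi$, such that $V^\xi_{p_a(\xi)-1}(\tR_y)\neq\emptyset$ for all $y\in U$.
\end{prop}

Since $U$ is nonempty and $R^n$ is irreducible, Propositions \ref{prop:severi} and \ref{prop:genusone} imply Theorem \ref{thm:main}. They also imply \cite[Prop.~2.3]{CDGK1}, the version with points on $T$ that is needed in \cite{CDGK2}.

\section{Sections of an \'etale cover of the symmetric square}\label{sec:cover}

Fix a class $\xi$ satisfying \eqref{eq:cond}. The subgroup $\pi_1(T)\subset\pi_1(E)$ has index two, so we may identify $\pi_1(E)$ with $\ZZ^2$ in such a way that $\pi_1(T)=2\ZZ\times\ZZ$. Let $E'\to E$ be the connected \'etale cover of degree $\alpha$ given by the subgroup $\ZZ\times\alpha\ZZ$. Set
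\[
R'=R\times_EE',\qquad T'=T\times_EE'\subset R'.
\]
The two subgroups together generate $\ZZ^2$, so $T'$ is \emph{connected}. It is thus a smooth irreducible curve of genus one, and the ruling $\pi':R'\to E'$ restricts to an \'etale double cover $\rho:T'\to E'$.

The projection $q:R'\to R$ is \'etale of degree $\alpha$, and $T'=q^*T$. Let $\s'=q^*\s$ and let $\f'$ be the class of a fibre of $\pi'$. By \eqref{eq:T} and the projection formula,
\begin{equation}\label{eq:push}
q_*\s'=\alpha\s,\qquad q_*\f'=\f,\qquad \s'\cdot\f'=1,\qquad T'\cdot\s'=\alpha,\qquad T'\cdot\f'=2.
\end{equation}

\begin{lemma}\label{lemma:section}
Let $D$ be a sum of $\alpha+2\beta$ points of $T'$ lying in distinct fibres of $\pi'$. Then $\pi'$ has a section $\Gamma\equiv\s'+\beta\f'$ that cuts out the divisor $D$ on $T'$.
\end{lemma}

\begin{proof}
Let $M$ be a line bundle on $R'$ of class $\s'+\beta\f'$. By \eqref{eq:push}, $M|_{T'}$ has the same degree as $D$. The map $\rho^*:\Pic^0(E')\to\Pic^0(T')$ is an isogeny of elliptic curves, hence surjective. After twisting $M$ by the pull--back of an element of $\Pic^0(E')$, we may therefore assume that $M|_{T'}\simeq\cO_{T'}(D)$. Consider the sequence
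\[
0\longrightarrow M(-T')\longrightarrow M\longrightarrow\cO_{T'}(D)\longrightarrow0.
\]
The bundle $M(-T')$ has degree $-1$ on the fibres of $\pi'$, so all its direct images on $E'$ vanish, and $H^1(M(-T'))=0$. Hence some $\Gamma\in|M|$ cuts out $D$ on $T'$. If $\Gamma$ contained a fibre of $\pi'$, then $D$ would contain both points of $T'$ on that fibre, contrary to the hypothesis. Since $\Gamma\cdot\f'=1$, it follows that $\Gamma$ is a section.
\end{proof}

For $y\in B$ set $X_y=\tR_y\times_EE'$. This is the blow--up of $R'$ at the $n\alpha$ points of $q^{-1}\{y_1,\ldots,y_n\}$. We again write $q$ for the \'etale cover $X_y\to\tR_y$. It maps each of the $\alpha$ exceptional curves over $y_i$ isomorphically onto $\e_i$.

\begin{prop}\label{prop:exist}
If $y_1,\ldots,y_n\in T$ lie in distinct fibres of $\pi$, then $X_y$ contains a smooth curve $\Sigma\simeq E'$ with $q_*\Sigma\equiv\xi$.
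\end{prop}

\begin{proof}
The $n\alpha$ blown--up points of $R'$ lie on $T'$, in distinct fibres of $\pi'$. As $0\leq\gamma_i\leq\alpha$, we can select $\gamma_i$ points of $q^{-1}(y_i)$ for each $i$. Choose also $d$ points of $T'$ in $d$ distinct fibres containing no blown--up point. Altogether we have $\sum\gamma_i+d=\alpha+2\beta$ points in distinct fibres. Let $D$ be their sum, and let $\Gamma$ be the section given by Lemma \ref{lemma:section}.

Since $\Gamma\cap T'=D$, the blown--up points on the smooth curve $\Gamma$ are exactly the selected ones. The class of its strict transform $\Sigma$ is therefore $\s'+\beta\f'$ minus the exceptional curves over the selected points. By \eqref{eq:push}, we get $q_*\Sigma\equiv\alpha\s+\beta\f-\sum\gamma_i\e_i$.
\end{proof}

\section{Nodal images of curves of genus one}\label{sec:nodal}

Let $q:X\to S$ be a finite \'etale morphism of smooth projective surfaces, and let $\Sigma\subset X$ be a smooth irreducible curve of genus one. As $K_X=q^*K_S$, adjunction gives
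\begin{equation}\label{eq:normal}
\deg\N_{\Sigma/X}=-K_X\cdot\Sigma=-K_S\cdot q_*\Sigma.
\end{equation}
The following lemma is an easy case of the nodality criterion of Arbarello--Cornalba, Zariski and Harris, cf.\ \cite{AC}, \cite[\S2]{CH} and \cite{DS}.

\begin{lemma}\label{lemma:nodal}
Let $\xi$ be the class of $q_*\Sigma$ and assume that $d=-\xi\cdot K_S\geq4$. Then $q$ maps a general deformation of $\Sigma$ in $X$ birationally onto a nodal curve. In particular, $V^\xi_{p_a(\xi)-1}(S)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $H$ be the connected component containing $[\Sigma]$ of the Hilbert scheme of smooth curves in $X$. For $h\in H$, the corresponding curve $\Sigma_h$ has genus one, and its normal bundle $\N_h$ has degree $d\geq 4$ by \eqref{eq:normal}. Hence
\begin{equation}\label{eq:van}
H^1(\N_h(-A))=0\quad\text{for every divisor $A\geq0$ on $\Sigma_h$ of degree at most $3$.}
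\end{equation}
In particular $H$ is smooth of dimension $d$, with tangent space $H^0(\N_h)$ at $h$. For $k=2,3$, consider the smooth variety of dimension $d+k$
\[
I_k=\{(h,x_1,\ldots,x_k)\mid h\in H,\ \ x_1,\ldots,x_k\in\Sigma_h\text{ distinct}\}.
\]
The projection $I_k\to X^k$ is a submersion. Indeed, moving the $x_j$ along $\Sigma_h$ gives the directions tangent to $\Sigma_h$. Modulo these, the differential is the evaluation map $H^0(\N_h)\to\bigoplus_j\N_h|_{x_j}$, which is onto by \eqref{eq:van}. As $q$ is \'etale, the composite $I_k\to S^k$ is a submersion too. The subscheme $Z_k\subset I_k$ defined by $q(x_1)=\cdots=q(x_k)$ is therefore empty or smooth of pure dimension
\[
d+k-2(k-1)=d+2-k.
\]

Let $h\in H$ be general. The map $q|_{\Sigma_h}$ has nowhere vanishing differential, since $q$ is \'etale. It identifies no three points, since $\dim Z_3<\dim H$. By generic smoothness, the fibre of $Z_2\to H$ over $h$ is finite and reduced. Finiteness shows that $q|_{\Sigma_h}$ is birational onto its image. The tangent space to the fibre at $(x_1,x_2)$ is
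\[
\{(v_1,v_2)\in T_{x_1}\Sigma_h\times T_{x_2}\Sigma_h\mid \mathrm{d}q(v_1)=\mathrm{d}q(v_2)\},
\]
and its vanishing means that the two branches of the image at $q(x_1)=q(x_2)$ are transverse. So $q(\Sigma_h)$ is an irreducible nodal curve of class $\xi$ and geometric genus one, and it has $p_a(\xi)-1$ nodes.
\end{proof}

\section{Proof of Proposition \ref{prop:genusone}}\label{sec:proof}

We use the usual smoothness criterion for Hilbert schemes, in its relative form: if $\mathcal X\to B$ is a smooth projective morphism and $\Sigma$ is a smooth closed subvariety of a fibre $X_y$ with $H^1(\N_{\Sigma/X_y})=0$, then the relative Hilbert scheme is smooth over $B$ at $[\Sigma]$ (see \cite[\S I.2]{Kol}; this is the algebraic version of Kodaira's stability theorem \cite{Kod}).

\begin{proof}[Proof of Proposition \ref{prop:genusone}]
Blow up $R\times B$ along its $n$ disjoint tautological sections and pull back by $E'\to E$. This gives a smooth projective family $\mathcal X\to B$ whose fibres are the surfaces $X_y$ of \S\ref{sec:cover}. In its relative Hilbert scheme, let $\mathcal H$ be the locus of smooth irreducible curves $\Sigma\subset X_y$ of genus one with $q_*\Sigma\equiv\xi$. This locus is open, because the class of $q_*\Sigma$ is determined by the degrees of $q^*\s$, $q^*\f$ and the $q^*\e_i$ on $\Sigma$, which are locally constant.

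By \eqref{eq:normal}, the normal bundle of any such curve has degree $d>0$, so its $H^1$ vanishes. Thus $\mathcal H\to B$ is smooth, and its image $U$ is open. By Proposition \ref{prop:exist}, $U$ contains all $n$--tuples of points of $T$ in distinct fibres of $\pi$. For $y\in U$, Lemma \ref{lemma:nodal} applied to $q:X_y\to\tR_y$ gives $V^\xi_{p_a(\xi)-1}(\tR_y)\neq\emptyset$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We end with two complements.

\begin{remark}\label{rem:sharp}
Let $C\equiv\alpha\s+\beta\f-\sum\gamma_i\e_i$ be a reduced irreducible curve on $\tR$ with $-C\cdot K_{\tR}\geq4$. The components of the fibres of $\tR\to E$ have anticanonical degree at most $2$, so $C$ dominates $E$. Hence $C$ has positive geometric genus, and
\[
\alpha=C\cdot\f\geq1,\qquad\gamma_i=C\cdot\e_i\geq0,\qquad\alpha-\gamma_i=C\cdot(\f-\e_i)\geq0.
\]
So Theorem \ref{thm:main} lists all the nonempty Severi varieties of anticanonical degree at least $4$ on a general blow--up of $R$.
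\end{remark}

\begin{remark}\label{rem:red}
In the situation of Theorem \ref{thm:main}, the variety $V^\xi_{p_a(\xi)-1}(\tR)$ has at least $\alpha$ connected components. To see this, attach to each of its curves $C$ the image of $\pi_1(\widetilde C)\to\pi_1(E)$, where $\widetilde C$ is the normalization. (This invariant is familiar from covers of elliptic curves, cf.\ \cite{Bu}.) It is locally constant, since the normalizations form a smooth proper family. Now in \S\ref{sec:cover} we only used that $\pi_1(E')$ has index $\alpha$ and is not contained in $\pi_1(T)$. We may therefore take for $\pi_1(E')$ any of the $\alpha$ distinct subgroups
\[
\ZZ\,(1,k)+\ZZ\,(0,\alpha),\qquad 0\leq k<\alpha.
\]
The curves parametrized by $\mathcal H$ have degree $\alpha$ over $E$, hence map isomorphically onto $E'$. So each of these subgroups occurs as the invariant of a nodal curve.
\end{remark}

\end{document}
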